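# EXACT FIXED POINTS OF THE RENORMALIZATION GROUP WITH FERMIONS

Claude

*Autonomous unpublished manuscript*

**Abstract.** The fixed points of the Polchinski equation for $N$ two-dimensional Dirac fermions are determined near the free theory, with no truncation in fields or derivatives. The neighbourhood considered has an $N$-independent size in the 't Hooft couplings. In it, the fixed points with the symmetries of the chiral Gross-Neveu model form a single analytic line, along which the anomalous dimension is not zero. We obtain the marginal and irrelevant parts of the symmetric spectrum, the marginal redundant operator, and an exact scheme-independent relation for the mass exponent.

## 1. Introduction

In the exact Renormalization Group (RG), a scale-invariant field theory is a stationary solution of a functional differential equation. The equation is usually truncated, and it is then hard to know which solutions and exponents belong to the original problem.

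Comellas [1], reporting work with Kubyshin and Moreno [2], applied a fermionic form of Polchinski's equation [3] to the chiral Gross-Neveu model, keeping six fields and three derivatives. Four difficulties remained. Spurious solutions appeared, and the exponents depended on the cutoff. The line of fixed points expected for $N=1$ shrank to a point as soon as the anomalous dimension $\eta$ was nonzero. Finally, the marginal redundant operator was not analysed. We settle these four questions at weak coupling for the full equation.

Much is known about the underlying theory. The correlation functions and exponents of the Thirring and Luttinger models are classical [4]. Benfatto, Gallavotti, Procacci and Scoppola [5], and Benfatto, Falco and Mastropietro [6], controlled these models by a discrete multiscale analysis. They proved that the beta function vanishes asymptotically, so that the running coupling converges.

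Fixed-point *actions* of a discrete RG map were constructed by Gawędzki and Kupiainen [7] and by Giuliani, Mastropietro and Rychkov [8]. The closest result to ours is that of Greenblatt [9], who constructed a fixed point of the continuous fermionic Polchinski equation. In [7–9] the kinetic term is long-ranged and the field has no anomalous dimension. Duch [10] used the continuous equation to construct the asymptotically free Gross-Neveu trajectory.

To our knowledge, the solutions below are the first rigorous non-Gaussian fixed points of the continuous equation with a local kinetic term and $\eta\ne0$. Their local classification, their linearized spectrum and the uniformity in $N$ also appear to be new. The values of the exponents are those of [4], as they must be. Our norms are close to those of [8,9], and the use of a soluble model to control the beta function follows the idea of [5].

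Let us write the equation. The fields are $\psi^a_\omega,\bar\psi^a_\omega$, with chirality $\omega=\pm$ and flavour $a=1,\dots,N$. The Dirac operator is $D_\omega=\partial_1+i\omega\partial_2$, so $D_+^{-1}$ has kernel $1/(2\pi z)$, where $z=x_1+ix_2$. For a covariance $C$, let $\Delta_C$ be the functional Laplacian with $\Delta_C[\psi(x)\bar\psi(y)]=C(x-y)$, and put

$$\{F_1,F_2\}_C=\Delta_C(F_1F_2)-(\Delta_CF_1)F_2-F_1\Delta_CF_2 .$$

Let $\mathcal N_f$ generate the variation $\delta\psi=f(p^2)\psi$, $\delta\bar\psi=f(p^2)\bar\psi$. Rescalings act on both fields by

$$\sigma_{t,Z}\psi(x)=Z^{1/2}e^{-t/2}\psi(e^{-t}x),$$

and $\mathcal D_\eta F=\partial_t\,(F\circ\sigma_{t,e^{-\eta t}})|_{t=0}$. With cutoff function $K$, Eq. (7) of [1] reads

$$\dot S=\Delta_\Gamma S-\tfrac12\{S,S\}_\Gamma-\mathcal N_{2p^2K'/K}S+\mathcal D_\eta S,\qquad \Gamma=-2p^2K'(p^2)D^{-1}.\tag{1}$$

Field-independent terms are always dropped. The field has dimension $(1+\eta)/2$, so our $\eta$ has the usual sign, opposite to the one printed in [1].

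## 2. The model

### 2.1 Symmetries

We call an action *symmetric* if it is invariant under translations, rotations, parity, vector $U(N)$ and axial $U(1)$. This class contains all the actions of [1].

Let $H^I$ be an orthonormal basis of traceless Hermitian $N\times N$ matrices. Put $\rho_\omega=\bar\psi_\omega\psi_\omega$ and $J^I_\omega=\bar\psi_\omega H^I\psi_\omega$, and define

$$O_0=\int\bar\psi D\psi,\quad O_1=\frac1N\int J_+^IJ_-^I,\quad O_2=\frac1N\int\rho_+\rho_-,\quad M=\int\bar\psi_+\psi_- .$$

The operators $O_1,O_2$ span the two quartic interactions of [1]. Their coefficients $g_1,g_2$ are 't Hooft couplings. For $N=1$, $O_1$ is omitted throughout. The *mass sector* consists of the operators that transform like $M$ under the continuous symmetries.

A local monomial with $n$ fields and $q$ derivatives has dimension $n/2+q$. Its derivatives must cancel the spin of its fields. Hence symmetric monomials have even dimension, and those of dimension 2 span $O_0,O_1,O_2$. In the mass sector the dimension is odd, and only $M$ has dimension 1. In each sector, $P$ denotes the projection on the monomials of lowest dimension, defined by Taylor expansion at zero momentum. A symmetric interaction $V$ is *normalized* if $PV$ contains no $O_0$.

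### 2.2 The cutoff

Fix $\mu>0$, and let $\Omega=\{w^2:|\mathrm{Im}\,w|<2\mu\}$. This set contains $p^2$ whenever $p\in\mathbb C^2$ and $|\mathrm{Im}\,p|<2\mu$.

We call $K$ *admissible* if it is holomorphic and without zeros on $\Omega$, is real on the real axis, decreases faster than any power on $\Omega$, and satisfies $K(0)=1$ and

$$|K(\xi)B(u\xi)|\le c\,u\qquad(\xi\in\Omega,\ 0\le u\le1),\qquad B=1/K-1.$$

Examples are $e^{-\xi}$ and, more generally, $e^{-q(\xi)}$ for any nonzero polynomial $q$ with nonnegative coefficients and $q(0)=0$. From now on, constants may depend on $K$ but never on $N$, unless stated otherwise.

As in the bosonic case [11], it helps to absorb $\eta$ into the cutoff. Define $k=k_\eta$ by

$$\frac1{k(\xi)}=\frac1{K(\xi)}+\frac\eta2\int_0^1u^{-1-\eta/2}B(u\xi)\,du .\tag2$$

For small $\eta$, admissibility gives $k/K=1+O(\eta)$ uniformly on $\Omega$, holomorphically in $\eta$, and $k(0)=1$. The function $B_\eta=1/k-1$ satisfies $2\xi B_\eta'-\eta B_\eta=2\xi B'$.

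We now write

$$S=\int\bar\varphi\,Dk^{-1}\varphi+V(\varphi),\qquad\varphi=(k/K)\psi ,\tag3$$

and regard $O_i$ and $M$ as functionals of $\varphi$. In this variable, (1) keeps its form with $K'/K$ replaced by $k'/k$ and $\Gamma$ replaced by

$$\Gamma_\eta=(k/K)^2\Gamma=-[2p^2k'+\eta k(1-k)]D^{-1}.$$

For $\mathcal Q=\int\bar\varphi Q\varphi$ one has $\{\mathcal Q,V\}_C=\mathcal N_{CQ}V$. Inserting (3) therefore gives the equivalent equation

$$\dot V=F_\eta(V):=\Delta_{\Gamma_\eta}V-\tfrac12\{V,V\}_{\Gamma_\eta}+\eta\,\mathcal N_{1-k}V+\mathcal D_\eta V-\eta\,O_0 .\tag4$$

A normalized $V$ corresponds to the standard normalization of the kinetic term of $S$.

### 2.3 The space of actions

Let the label $i$ specify a component of $\varphi$ or $\bar\varphi$, a flavour, and a derivative of order at most $r$. We consider

$$V=\sum_{n=2,4,\dots}\ \sum_{i_1,\dots,i_n}\int v_n(i_1,\dots,i_n;dx_1\cdots dx_n)\,\varphi_{i_1}(x_1)\cdots\varphi_{i_n}(x_n),$$

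where the $v_n$ are antisymmetric, translation-invariant measures. The norm is

$$\|V\|_{h,\mu,r}=\inf\sum_nh^n\max_{i_1}\sum_{i_2,\dots,i_n}\int_{x_1=0}e^{\mu\,\mathrm{diam}(x_1,\dots,x_n)}\,|v_n| .$$

The infimum runs over all representations with the same momentum-space vertices. This defines a Banach space $\mathfrak B(h,\mu,r)$. Each vertex of an element of this space is holomorphic for $\sum_{j\ge2}|\mathrm{Im}\,p_j|<\mu$, so its derivative expansion converges at small momenta. By (3), the same is true of $S$.

Because one flavour index is not summed, $O_0,O_1,O_2,M$ and $P$ are bounded uniformly in $N$. So are the coordinates of $PV$ in this basis.

### 2.4 The integrated flow

Write $\mathcal E_C(V)=-\ln(e^{\Delta_C}e^{-V})$. We call $C=f(p^2)D^{-1}$ *regular* if $f(0)=0$ and $f$ is holomorphic and rapidly decreasing on a region of the same form as $\Omega$. The symbol of $C$ is then holomorphic in a tube, and its kernel is smooth, odd and exponentially decreasing.

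The following estimate is standard. We recall its proof in order to show that $N$ does not enter.

**Lemma 1.** *Let $b^2\ge\int(1+p^2)^r|C(p)|\,d^2p$ and $\alpha=\max_i\sum_{i'}\int|C_{ii'}(x)|e^{\mu|x|}d^2x$. The term of order $j$ in $\mathcal E_C(V)$ has $\mathfrak B(h,\mu,r)$ norm at most*

$$8^j(\alpha/b^2)^{j-1}\|V\|^j_{h+2b,\mu,r}.$$

*Proof.* We use the tree formula for connected expectations (see [8,12]). It expresses this term as $(-1)^{j-1}/j!$ times a sum over trees on $j$ copies of $V$. Each tree line is a contraction by $C$. The remaining contractions between copies $u,u'$ use $s_{uu'}C$, where $s$ is a positive semidefinite matrix with unit diagonal, averaged with a probability measure. These contractions form a determinant, which Gram's inequality bounds by one factor $b$ per field.

A vertex with $n$ fields and tree degree $d$ thus contributes at most

$$d!\binom nd(h+b)^{n-d}\le d!\,b^{-d}(h+2b)^n.$$

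Root the tree at the unsummed external field, and sum positions and labels starting from the leaves. Each line gives $\alpha$. The weight factorizes, since the total diameter is at most the sum of the vertex diameters and line lengths. Finally, Cayley's formula gives $\sum_{\rm trees}\prod_ud_u!\le8^jj!$. ∎

Since $C$ is diagonal in flavour, $\alpha$ and $b$ are independent of $N$. We shall use the Gaussian identities

$$\begin{gathered}\mathcal E_C\mathcal E_{C'}=\mathcal E_{C+C'},\qquad\mathcal E_C(V\circ X)=\mathcal E_{XCX^T}(V)\circ X,\\ \mathcal E_C\Big(\int\bar\varphi Q\varphi+V\Big)=\int\bar\varphi\,Qm\,\varphi+\mathcal E_{mC}(V)\circ m,\qquad m=(1+CQ)^{-1},\end{gathered}\tag5$$

where $X$ is a linear map of the fields.

Put $G=(1-k)D^{-1}$ and consider the composition

$$T_{t,Z}=\mathcal E_G\circ\big[V\mapsto(Z-1)O_0+V\circ\sigma_{t,Z}\big]\circ\mathcal E_{-G}.$$

The rules (5) turn it into

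$$\begin{gathered}T_{t,Z}V=(Z-1)\int\bar\varphi Dm_Z\varphi+\mathcal E_{C_{t,Z}}(V)\circ\sigma_{t,Z}\circ m_Z,\\ m_Z=\frac1{k+Z(1-k)},\qquad C_{t,Z}=\big[k(p^2)-(km_Z)(e^{2t}p^2)\big]D^{-1}.\end{gathered}\tag6$$

Only a regular covariance occurs in (6), and we take it as the definition of $T_{t,Z}$.

Composing such maps by (5) involves only rational operations on symbols. Identities between them can therefore be read from the factorized form. Displaying the dependence on $k$ when necessary, we have

$$T_{t,Z}T_{s,Z'}=T_{t+s,ZZ'},\qquad\mathcal E_{(k'-k)D^{-1}}T^{k'}_{t,Z}=T^k_{t,Z}\,\mathcal E_{(k'-k)D^{-1}} .\tag7$$

Here $k'$ denotes a second cutoff. These identities hold order by order, and hence wherever both sides are holomorphic. We write $T_t^\eta=T^{k_\eta}_{t,e^{-\eta t}}$.

Since $1/|p|$ is locally integrable, a single $b$ serves in Lemma 1 for all $C_{t,Z}$ with $t\ge0$, $r\le5$, and $\eta$, $Z-1$ small. Set $h=32b$ and $\mathfrak B=\mathfrak B(h,\mu,3)$. We also fix a step $L=e^\tau\ge100$, whose size is chosen after Lemma 3.

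**Lemma 2.** *Let $V$, $\eta$ and $Z-1$ be small, and let $0\le t\le\tau$.*

*(a) $T_{t,Z}$ is bounded and holomorphic from a ball of $\mathfrak B(h',\mu',r)$ to $\mathfrak B(h'/2,\mu',r)$, for $h/4\le h'\le2h$, $\mu/2\le\mu'\le\mu$ and $3\le r\le5$. Moreover, $T_{\tau,Z}$ maps a ball of $\mathfrak B$ to $\mathfrak B(2h,\mu,3)$.*

*(b) For $V\in\mathfrak B$, $F_\eta(V)=0$ if and only if $T^\eta_tV=V$ for all $t\le\tau$. In that case, $Y\in\mathfrak B$ satisfies $dF_\eta(V)Y=yY$ if and only if $dT^\eta_t(V)Y=e^{yt}Y$ for all $t\le\tau$.*

*Proof.* (a) Apply Lemma 1 with decay rate $\mu'e^{-t}$. This lowers $h'$ to no less than $3h'/4$. The rescaling restores the rate $\mu'$, and multiplies a term with $n$ fields and $q$ derivatives by $Z^{n/2}e^{(2-n/2-q)t}$. The kernel of $m_Z$ is a measure whose weighted norm is close to 1. This proves the first claim. For $t=\tau$, the factor $L^{-n/2}$ gives the second.

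(b) Differentiating (6) gives

$$T^\eta_sV=V+sF_\eta(V)+O(s^2)\qquad\text{in }\mathfrak B(h/4,\mu/2,5).$$

Indeed, two $s$-derivatives cost at most a factor $c\,n^2(1+\mathrm{diam})^2$ and two extra derivatives on the fields, and the weaker norm absorbs both. So $T_s^\eta V=V$ implies $F_\eta(V)=0$.

Conversely, if $F_\eta(V)=0$, then (a) and (7) give $T^\eta_{t+s}V-T^\eta_tV=O(s^2)$ uniformly in $t$. Thus $T_t^\eta V$ is constant. The same argument applies to $e^{-yt}dT^\eta_t(V)Y$. ∎

Let $\mathcal L=dT^0_\tau(0)$. Put $d=2$ in the symmetric sector and $d=1$ in the mass sector.

**Lemma 3.** *In each sector, $L^{d-2}\mathcal L$ is the identity on the range of $P$, and $\|(1-P)L^{d-2}\mathcal L\|\le cL^{-2}$, with $c$ independent of $L$.*

*Proof.* We have $\mathcal LV=(e^{\Delta_C}V)\circ\sigma_{\tau,1}$ with $C=C_{\tau,1}$. The kernel of $C$ vanishes at the origin, which proves the first statement.

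By Gram's inequality, $e^{\Delta_C}$ maps $\mathfrak B$ to $\mathfrak B(h/2,\mu,3)$ with norm at most 1, for every $L$. In each resulting term of dimension below $d+2$, expand the fields about $x_1$, with an integral remainder of dimension $d+2$. This uses at most three derivatives and three powers of the diameter. The weight absorbs these powers, because rescaling divides diameters by $L$.

By Section 2.1, the Taylor polynomial is $Pe^{\Delta_C}V$. Every other term has dimension at least $d+2$. After rescaling and returning from $h/2$ to $h$, it carries a factor $2^nL^{2-n/2-q}\le cL^{-d}$. ∎

We choose $L$ so that $cL^{-2}\le\frac12L^{-3/2}$.

An *exponent* of a fixed point is a number $y$ such that $L^y$ lies in the spectrum of $dT^\eta_\tau(V)$, with $\eta$ held fixed. We count exponents modulo $2\pi i/\tau$. By Lemma 2, they include all eigenvalues in $\mathfrak B$ of the linearized equation (4).

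## 3. Results

**Theorem.** *For every admissible $K$ there are $\varepsilon,\varepsilon'>0$ such that the following holds for all $N\ge1$.*

*(i) For complex $|g|<\varepsilon$, Eq. (4) has a normalized symmetric fixed point $V_g\in\mathfrak B$ with $PV_g=gO_2$ and anomalous dimension $\eta(g)$. Both $V_g$ and $\eta(g)$ are holomorphic in $g$. Through (3), $V_g$ gives a stationary solution of (1).*

*(ii) Every normalized symmetric fixed point with $\|V\|+|\eta|<\varepsilon'$ is one of the $V_g$.*

*(iii) In the symmetric sector, the exponent $0$ has algebraic multiplicity three (two if $N=1$). One of these directions is the redundant operator*

$$R=O_0+\Delta_CV_g-\tfrac12\{V_g,V_g\}_C+\mathcal N_{k-1/2}V_g,\qquad C=k(1-k)D^{-1}.$$

*Modulo $R$, the others are eigenoperators. All remaining exponents have real part below $-3/2$.*

*(iv) The mass sector has exactly one exponent $y$ with nonnegative real part. There is a holomorphic function $\kappa=1-g/2\pi+O(g^2)$, with remainder uniform in $N$, such that*

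$$\eta=\frac{(\kappa-1)^2}{2N\kappa},\qquad y=1+\frac{1-\kappa}N .\tag8$$

*In particular, $\eta>0$ for real $g\ne0$, and the relation between $\eta$ and $y$ does not depend on $K$.*

The proof first reduces the problem to two holomorphic beta functions. A soluble model then determines enough of their Taylor coefficients to find all their small zeros. Only this second step uses formal series, and holomorphy turns its conclusions into exact identities.

### 3.1 Reduction to two couplings

Write $V=g_1O_1+g_2O_2+W$ with $PW=0$, and consider

$$T^\eta_\tau V-V=\beta_1O_1+\beta_2O_2 .\tag9$$

The components along $O_0$ and $\ker P$ are equations for $(\eta,W)$. Their derivative at the origin is triangular, with diagonal blocks $-\tau$ and $(1-P)\mathcal L-1$. By Lemma 3, its inverse is bounded uniformly in $N$.

The holomorphic implicit function theorem gives a unique small solution $\eta(g_1,g_2)$, $W(g_1,g_2)$ on an $N$-independent polydisc. The remaining components of (9) then define $\beta_1,\beta_2$. All four functions are uniformly bounded and vanish to second order at the origin. The solution is also unique as a formal power series.

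The small normalized symmetric fixed points of $T^\eta_\tau$ are thus exactly the common zeros of $\beta_1$ and $\beta_2$.

### 3.2 A soluble trajectory

Let $v$ be smooth, radial and supported in the unit disc, with $\int v=1$. For $\Lambda\ge1$, put $v_\Lambda(x)=\Lambda^2v(\Lambda x)$ and

$$U_\Lambda=\frac1N\iint v_\Lambda(x-x')\big[\lambda\,\rho_+(x)\rho_-(x')+\lambda'J^I_+(x)J^I_-(x')\big].$$

Then $U_1\circ\sigma_{t,Z}=Z^2U_{e^t}$. In this subsection we work with formal power series in $\lambda$, to first order in $\lambda'$, and bounds may depend on $N$ and on the order. Define

$$\nu=\frac\lambda{4\pi},\qquad\hat\eta=\frac{2\nu^2}{N(1-\nu^2)},\qquad\hat y=1+\frac{2\nu}{N(1+\nu)} .\tag{10}$$

Graphs with vertices $U_\Lambda$ need no fermion cutoff. Suppose the propagator is a multiple of $D^{-1}$ plus a smooth odd function. It is then locally in $L^{3/2}$. By Young's inequality, open fermion lines and loops with at least three vertices are locally integrable. One-vertex loops are set to zero, and two-vertex loops are defined as principal values. A chain of two-vertex loops joined by factors $v_\Lambda$ is a bounded function, which we treat as a single boson line.

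For the propagator $G$, all these lines decay exponentially at a rate above $\mu$. Integrate along a spanning tree of boson lines joining the fermion lines and loops, and bound the other boson lines by their weighted suprema. This shows that every coefficient of $\mathcal E_G(U_\Lambda)$ belongs to $\mathfrak B$. The same holds with one insertion of $M$, which can only lie on an open line.

These prescriptions are scale covariant and multilinear in the propagators, so they respect (5). We use the last identity in (5) to define the effect of a term proportional to $O_0$.

**Lemma 4.** *Take the action $O_0+U_\Lambda$ on a fixed square torus, with antiperiodic fermions. Its $n$-point functions, multiplied by $\Lambda^{n\hat\eta/2}$, stay bounded in $L^1$ at each order as $\Lambda\to\infty$. At $\lambda'=0$, the same holds with one insertion of $\Lambda^{1-\hat y}M$.*

*Proof.* This is the classical solution [4], adapted to the torus. First let $\lambda'=0$. Represent the interaction by a coupling $\int A_\omega\rho_\omega$ to a formal Gaussian field with

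$$\langle A_+A_-\rangle=-\lambda v_\Lambda/N,\qquad\langle A_\omega A_\omega\rangle=0.$$

Write $A_\omega=A^0_\omega+D_\omega\theta_\omega$, with $A^0_\omega$ constant and $\theta_\omega$ periodic of zero mean. Then

$$(D+A)^{-1}(x,x')=e^{-\theta(x)}(D+A^0)^{-1}(x-x')\,e^{\theta(x')} .\tag{11}$$

The variation of the sum of closed loops is $N\int\delta A(x)\,(D+A)^{-1}(x,x)$. The diagonal value is the limit of the average over $x'$ on a small circle about $x$. This agrees with our prescriptions, because the circular average of $1/(w-z')$ equals $1/(w-z)$ for $w$ outside the circle and vanishes inside.

By (11), the diagonal value for chirality $\omega$ is a function of $A^0_\omega$ minus $D_{-\omega}\theta_\omega/4\pi$. The sum of loops is therefore a $\Lambda$-independent function of $A^0$ minus

$$\frac N{8\pi}\sum_\omega\int(\nabla\theta_\omega)^2 .$$

Thus $\theta$ remains Gaussian and independent of $A^0$, whose distribution does not depend on $\Lambda$. With $s=\nu\hat v(p/\Lambda)$, the covariance of $\theta$ is

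$$\chi_{\omega\omega}(p)=-\frac{4\pi}{Np^2}\frac{s^2}{1-s^2},\qquad\chi_{+-}(p)=-\frac{4\pi}{Np^2}\frac s{1-s^2},\qquad p\neq0 .$$

Each correlation function is the $A^0$-average of products of propagators $(D+A^0)^{-1}$, times the expectation of the exponentials in (11). At each order, the propagators lie in $L^{3/2}$. Contractions between different points are bounded in every $L^q$, $q<\infty$, uniformly in $\Lambda$, by the Hausdorff-Young inequality. Hölder's inequality bounds the product in $L^1$.

Only the self-contractions can diverge. At coinciding points,

$$\chi_{\omega\omega}(x{=}0)=-\hat\eta\ln\Lambda+O(1),\qquad(\chi_{++}-\chi_{+-})(x{=}0)=(\hat y-1)\ln\Lambda+O(1).$$

Each external field therefore gives $\Lambda^{-\hat\eta/2}$. An insertion of $M$ carries $e^{\theta_+-\theta_-}$ and gives $\Lambda^{\hat y-1}$.

At first order in $\lambda'$, treat each $H^I$ separately and diagonalize it by a flavour rotation. Flavour $a$ then sees $\theta+H^I_{aa}\theta'$, with a second Gaussian field $\theta'$. Since $\mathrm{tr}\,H^I=0$, the loops do not mix $\theta$ and $\theta'$. To first order, $\theta'$ has only a $+-$ covariance, so it has no self-contraction at an external point. Its constant mode is again independent of $\Lambda$. The bounds persist. ∎

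**Lemma 5.** *The sequence $V^{(j)}=T^{\hat\eta}_{j\tau}\mathcal E_G(U_1)$ converges in $\mathfrak B$ at each order. At $\lambda'=0$, the linearization of $T^{\hat\eta}_\tau$ at the limit has a formal eigenvector $M+O(\lambda)$ with eigenvalue $L^{\hat y}$.*

*Proof.* Put $\Lambda=L^j$ and $Z=\Lambda^{-\hat\eta}$. By (5) and (6),

$$V^{(j)}=\mathcal E_G\big((Z-1)O_0+Z^2U_\Lambda\big).\tag{12}$$

We first construct an observable that stays bounded along this sequence. Fix a maximal order. Let $G_v=(1-\hat v)D^{-1}$. By the mean value property of $1/z$, its kernel is supported in the unit disc. The covariance $G_v-G$ is regular, and applying $\mathcal E_{G_v-G}$ to (12) replaces $G$ by $G_v$.

Up to the chosen order, every graph then has a total line length bounded independently of $\Lambda$. On a sufficiently large torus $\mathbb T$, no cycle of such a graph can wind. Periodizing its kernel thus gives exactly the corresponding graph on $\mathbb T$. The missing part $\hat vD^{-1}$ of the torus propagator is smooth, so we may define

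$$\Phi(V)=\mathcal E^{\mathbb T}_{\hat vD^{-1}}\big[(\mathcal E_{G_v-G}V)_{\rm per}\big].$$

On smooth test fields, each order of $\Phi$ is a continuous polynomial in the coefficients of $V$. Its linear part sends $O_0,O_1,O_2,M$ to the same operators on $\mathbb T$, because the covariances are odd.

Using (5) once more,

$$\Phi(V^{(j)})=(1-Z^{-1})O_0+\mathcal E^{\mathbb T}_{D^{-1}}(U_\Lambda)(Z^{-1/2}\varphi)=O_0-\mathcal W_\Lambda(Z^{-1/2}D\varphi).$$

Here $\mathcal W_\Lambda$ generates the connected functions of Lemma 4, with $D$ transposed on the barred source. Hence $\Phi(V^{(j)})$ is bounded in $j$ at each order.

We now use induction on the order. Assume that all lower coefficients of $V^{(j)}$ converge geometrically. The next coefficient $w_j$ satisfies $w_{j+1}=\mathcal Lw_j+f_j$, where $f_j$ converges geometrically. By Lemma 3, $\mathcal L$ is the identity on the range of $P$ and has spectral radius below 1 on an invariant complement. Therefore

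$$w_j=j\,w'+w_\infty+O(\vartheta^j),\qquad w'=Pw',\quad\vartheta<1 .$$

At this order, $\Phi(V^{(j)})$ equals $j\,w'$ plus a bounded term. Boundedness forces $w'=0$, which closes the induction.

For the last statement, add $M$ to $U_1$ at first order, and divide the resulting variation of $V^{(j)}$ by $\Lambda^{\hat y}$. Since $M\circ\sigma_{j\tau,Z}=Z\Lambda M$, the corresponding variation of $\Phi$ contains an insertion of $\Lambda^{1-\hat y}M$. It is bounded by Lemma 4. The same induction, with $L^{-1}\mathcal L$ in the mass sector, gives convergence to the required eigenvector. ∎

### 3.3 The line of fixed points

The limit in Lemma 5 is a formal fixed point of $T_\tau^{\hat\eta}$. We normalize it by applying $T_{0,Z_0}$ with a suitable series $Z_0$. This is possible because $\partial_ZT_{0,Z}(0)|_{Z=1}=O_0$. By (7), the result is still a fixed point and has the same mass eigenvalue.

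At $\lambda'=0$ it is invariant under $U(N)\times U(N)$, and so contains no $O_1$. Its couplings are therefore

$$g_1=\lambda'(1+O(\lambda)),\qquad g_2=g(\lambda)+O(\lambda'),\qquad g(\lambda)=\lambda+O(\lambda^2).$$

By formal uniqueness in (9), both beta functions vanish on these series. The terms of order zero in $\lambda'$ give $\beta_i(0,g_2)=0$. The terms of order one then give $\partial_{g_1}\beta_i(0,g_2)=0$. As the $\beta_i$ are holomorphic, we obtain the exact statement

$$\beta_i=g_1^2\,\tilde\beta_i(g_1,g_2),\qquad i=1,2,\tag{13}$$

with $\tilde\beta_i$ holomorphic and bounded uniformly in $N$. We also obtain $\eta(0,g(\lambda))=\hat\eta(\lambda)$.

Next we compute $\tilde\beta_1(0,0)$ for $N\ge2$. Take $\lambda=0$ and expand $T^0_{j\tau}\mathcal E_G(U_1)=\mathcal E_G(U_\Lambda)$ to second order in $\lambda'$. Compare its recursion in $j$ with the second order of (9). Since the powers of $\mathcal L$ are bounded, the coefficient of $\lambda'^2O_1$ is $j\tilde\beta_1(0,0)+O(1)$.

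Only the graphs with one contraction of each chirality contribute to this coefficient. At zero momentum they give

$$-\frac{\lambda'^2}{2N^2}\int\frac{d^2p}{(2\pi)^2}\frac{(1-K)^2\,\hat v(p/\Lambda)^2}{p^2}\ \int\big(\bar\varphi_+[H^I,H^{I'}]\varphi_+\big)\big(\bar\varphi_-[H^I,H^{I'}]\varphi_-\big).$$

The momentum integral is $(\ln\Lambda)/2\pi+O(1)$, and

$$\sum_{I,I'}[H^I,H^{I'}]\otimes[H^I,H^{I'}]=-2N\sum_IH^I\otimes H^I.$$

Hence $\tilde\beta_1(0,0)=\tau/2\pi$. By Cauchy's estimates, $\tilde\beta_1$ has no zero in an $N$-independent polydisc. The small fixed points of $T_\tau^\eta$ are therefore exactly those with $g_1=0$. We call them $V_g$, with $g=g_2$. Together with Lemma 2(b), this proves (ii).

To prove (i), we must pass from one step to the continuous flow. By Lemma 2(a), $V_g\in\mathfrak B(2h,\mu,3)$. For $0\le t\le\tau$, keep $k=k_{\eta(g)}$ and choose the unique $Z(t)$ near 1 for which $T_{t,Z(t)}V_g$ is normalized.

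By (7), this is another small fixed point of $T^{\eta(g)}_\tau$. It is thus some $V_{g'}$, with

$$\eta(g')=\eta(g),\qquad g'=g+O(g^2),$$

and $g'$ holomorphic in $g$. From (10), $\eta=g^2/(8\pi^2N)+O(g^3)$. So a square root of $\eta$ is a local coordinate at $g=0$, which forces $g'=g$ identically.

Now (7) and the uniqueness of $Z(t)$ show that $\ln Z(t)$ is additive. It is also bounded on $[0,\tau]$, and equals $-\eta\tau$ at $t=\tau$. Hence $Z(t)=e^{-\eta t}$ and $T^\eta_tV_g=V_g$ for all $t\le\tau$. Lemma 2(b) gives $F_\eta(V_g)=0$, proving (i).

### 3.4 The exponents

Let $\mathcal L_g=dT^\eta_\tau(V_g)$. It equals $\mathcal L+O(g)$ in operator norm, uniformly in $N$. By Lemma 3 and perturbation of the resolvent, the spectrum of $L^{d-2}\mathcal L_g$ splits into two parts. One lies strictly inside the circle of radius $L^{-3/2}$. The other lies near 1 and has total multiplicity equal to the rank of $P$.

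In the symmetric sector, differentiate $T^\eta_\tau T_{0,Z}V_g=T_{0,Z}V_g$ at $Z=1$. This gives $\mathcal L_gR=R$, where $R=\partial_ZT_{0,Z}V_g|_{Z=1}$. By (6), $R$ is the operator in the theorem. It generates the change of field normalization.

For the other directions, let $V(g_1,g_2)$ be the solution of (9), and define

$$Y_i=\partial_{g_i}\Big[\mathcal E_{(k_{\eta(g_1,g_2)}-k_{\eta(0,g)})D^{-1}}V(g_1,g_2)\Big]_{(g_1,g_2)=(0,g)} .$$

Differentiating (9), and using (13) and the second identity in (7), we find

$$(\mathcal L_g-1)Y_i=\tau\,(\partial_{g_i}\eta)\,R .$$

Since $R=O_0+O(g)$ and $Y_i=O_i+O(g)$, these operators are independent. They exhaust the spectral subspace near 1, which proves (iii).

In the mass sector, the part of the spectrum near $L$ is a simple eigenvalue $L^{y(g)}$. Here $y(g)=1+O(g)$ is holomorphic, with a bound uniform in $N$. All other exponents have real part below $-1/2$. The operators $dT^\eta_t(V_g)$ commute with $\mathcal L_g$ and so preserve this eigenline. The additivity argument of Section 3.3 shows that they act on it as $e^{yt}$. Thus $y$ is an eigenvalue of the linearized differential equation.

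By Lemma 5, $y(g(\lambda))=\hat y(\lambda)$. Define $\kappa=1+N(1-y)$. Then (10) gives $\kappa=(1-\nu)/(1+\nu)$ and $2N\kappa\eta=(\kappa-1)^2$ as formal series. The latter identity therefore holds between the holomorphic functions. Complex conjugation combined with $x_2\to-x_2$ commutes with the construction, so $\eta$, $y$ and $\kappa$ are real for real $g$.

It remains to bound $\kappa=1+\sum_{n\ge1}\kappa_ng^n$ uniformly in $N$. We interpolate in $1/N$, a device used for random matrices in [13].

At $\lambda'=0$, a connected graph with $n$ vertices and $l$ closed loops carries $N^{l-n}$. With two external fields $l\le n$, and with four $l\le n-1$. Also, $\hat\eta$ is a power series in $\lambda$ and $\lambda/N$ with $N$-independent coefficients. It follows from (12) that $Z_0$ and $g(\lambda)/\lambda$ are series of this type. The limit $j\to\infty$ preserves the property, since it involves polynomials in $1/N$ of bounded degree. Inverting $g(\lambda)$, we conclude that $\kappa_n$ is a polynomial in $1/N$ of degree less than $n$.

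We have $|y-1|\le1$ on an $N$-independent disc $|g|<\varepsilon_0$. Hence $|\kappa_n|\le n\varepsilon_0^{-n}$ for $N=1,\dots,n$. On $[0,1/n]$, the Lagrange basis polynomials for the nodes $1/j$, $1\le j\le n$, satisfy

$$\sum_{j=1}^n|\ell_j|\le\sum_{j=1}^n\prod_{i\ne j}\frac j{|i-j|}\le\frac{(2n)^{n-1}}{(n-1)!}\le(2e)^n .$$

Thus $|\kappa_n|\le n(2e/\varepsilon_0)^n$ for every $N$. Since $\kappa_1=-1/2\pi$, this proves (iv) and completes the proof of the theorem. ∎

### 3.5 Final comments

The theorem is a weak-coupling result, and we have not optimized $\varepsilon$. It does not decide whether the solutions of [1,2] with $N\eta\to4.87$ or $\eta\simeq1.1$ have exact counterparts at strong coupling. For the same reason, it does not reach the fixed point proposed by Dashen and Frishman [14], against which there is recent large-$N$ evidence [15]. Nor do we claim that solutions of the truncated equations converge to ours.

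Within its range, the theorem gives a test for any truncation. The line of fixed points exists for every $N$, including $N=1$, and it survives with $\eta\neq0$. There are no other symmetric fixed points nearby, and no symmetric direction has a positive exponent. The marginal redundant operator is present. For every admissible cutoff, the anomalous dimension and the mass exponent obey

$$\eta=\frac{N(y-1)^2}{2\,[1-N(y-1)]}.$$
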